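\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\val}{val}

\title[Conjugacy growth for all generating sets]{Conjugacy Growth of the Soluble Baumslag-Solitar Groups for All Generating Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Ciobanu, Evetts and Ho that the conjugacy growth series of $BS(1,k)$, $k\geq2$, is transcendental for every finite generating set. More precisely, the series has the unit circle as a natural boundary, and the number of conjugacy classes of length $n$ is asymptotic to $\kappa(n)\omega^n/n$, where $\omega$ is the standard growth rate and $\kappa$ is positive and periodic. The standard growth series is always rational. The same results hold for lamplighter groups and for $\Z^d\rtimes_A\Z$ with $A$ hyperbolic. We also disprove a second conjecture of these authors, by giving a finitely presented metabelian group with standard growth rate $4$ and conjugacy growth rate $2$.
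\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite generating set $S$. The \emph{conjugacy growth function} $c(n)$ records how many conjugacy classes have a shortest element of length $n$, and $C(z)=\sum c(n)z^n$ is the \emph{conjugacy growth series}. For every $S$, this series is rational if $G$ is virtually abelian \cite{Evetts} and transcendental if $G$ is non-elementary hyperbolic \cite{AC}. Ding and Yang \cite{DY} recently showed that the conjugacy and standard growth rates of an acylindrically hyperbolic group always agree, and obtained transcendence when the standard growth is purely exponential. Soluble groups of exponential growth have exponential conjugacy growth \cite{BdC}, but the finer results about them concern special generating sets. The closest to ours is that of Ciobanu, Evetts and Ho \cite{CEH}, who proved transcendence and the equality of the two rates for $BS(1,k)=\langle a,t\mid tat^{-1}=a^k\rangle$ with $S=\{a,t\}$. Mercier \cite{Mercier} treated lamplighter groups with their standard generators. For groups $K\rtimes\langle t\rangle$ of exponential growth, with $K$ abelian and $S\subset K\cup\{t^{\pm1}\}$, Guo \cite{Guo} showed that the ratio of classes to elements in the ball of radius $n$ is $O(\log n/n)$.

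In this paper $S$ is arbitrary. We work with a class of groups, which we call \emph{expansive}, containing $BS(1,k)$ for $|k|\geq2$, the lamplighter groups, and the torus bundle groups $\Z^d\rtimes_A\Z$ with $A$ hyperbolic. For these we prove that
\[
c(n)\sim\kappa(n)\frac{\omega^n}{n},
\]
where $\omega$ is the standard growth rate and $\kappa$ is a positive periodic function, which need not be constant. Hence $C(z)$ is transcendental, as was conjectured for $BS(1,k)$ in \cite[Section 7]{CEH}. We show further that $C(z)$ cannot be continued across the unit circle, so it is not even D-finite.

Along the way we prove that the standard growth series of an expansive group is rational for every $S$. This property is known for hyperbolic groups, virtually abelian groups and the Heisenberg group (see \cite{DS}). For $BS(1,k)$ and torus bundles we know of earlier results only for particular generating sets \cite{Brazil,CEG,Putman,Parry,Bregman,CHP}.

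It is also conjectured in \cite{CEH} that the conjugacy and standard growth rates of a finitely presented group are always equal, and it is asked there whether their equality is independent of the generating set. We disprove the conjecture and answer the question negatively.

The paper is organised as follows. Section \ref{sec:prelim} contains the background, and in Section \ref{sec:geo} we show that a geodesic visits each height a bounded number of times. We study the classes in the base group in Section \ref{sec:zero}, and the other classes in Section \ref{sec:nonzero}. The main results are Theorem \ref{thm:main} and Corollary \ref{cor:main} in Section \ref{sec:series}, and Theorem \ref{thm:boundary} in Section \ref{sec:formula}. The counterexample is Theorem \ref{thm:counter} in Section \ref{sec:counter}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conjugacy growth and series}
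Generating sets are finite, and we close them under inverses. We write $|g|$ for the word length of $g$, and $|[g]|$ for the least length of a conjugate of $g$. Put
\[
\sigma(n)=\#\{g\mid |g|=n\},\qquad c(n)=\#\{[g]\mid |[g]|=n\}.
\]
The \emph{standard growth series} is $\sum\sigma(n)z^n$. The \emph{standard} and \emph{conjugacy growth rates} are $\omega=\lim\sigma(n)^{1/n}$ and $\limsup c(n)^{1/n}$. The constants implied by $O(\cdot)$ and $\asymp$ may depend on $G$ and $S$.

A function is \emph{D-finite} if it satisfies a non-trivial linear differential equation with polynomial coefficients. It then continues analytically along every path avoiding the finitely many singular points of the equation. Algebraic functions and their logarithms are D-finite, and D-finiteness is preserved by sums, products and the substitutions $z\mapsto z^p$.

\subsection{Expansive groups}
Let $R=\Z[t,t^{-1}]$ and let $K$ be a finitely generated $R$-module. The group $G=K\rtimes\Z$ has multiplication $(x,m)(y,n)=(x+t^my,m+n)$. We call $h(x,m)=m$ the \emph{height} of $(x,m)$.

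\begin{definition}\label{def:exp}
The group $G$ is \emph{expansive} if $K\neq0$, $K$ has no non-zero finite submodule, and $fK=0$ for some $f\in R$ with no zero on the unit circle.
\end{definition}

For $BS(1,k)$, $|k|\geq2$, take $K=\Z[1/k]$ and $f=t-k$. For $\Z^d\rtimes_A\Z$, where $A$ has no eigenvalue of modulus $1$, take the characteristic polynomial of $A$. For $L\wr\Z$, where $L\neq0$ is finite abelian, take $f=|L|$. The name, and the use of $1/f$ below, come from algebraic dynamics \cite{LS}. Until the end of Section \ref{sec:formula} we fix an expansive group $G$ and a generating set $S$.

For $m\geq1$ the ring $R/(f,t^m-1)$ is finite. Hence $K_m=K/(t^m-1)K$ is finite. The kernel of $t^m-1$ on $K$ is finite too, so $t^m-1$ is injective. Since
\begin{equation}\label{eq:conj}
(y,j)(x,m)(y,j)^{-1}=(t^jx+(1-t^m)y,m),
\end{equation}
the classes of height $0$ correspond to the $t$-orbits in $K$, and those of height $m\geq1$ to the $t$-orbits in $K_m$. For $x\in K_m$ we write $\ell_m(x)=|[(x,m)]|$.

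\begin{lemma}\label{lem:digits}
\leavevmode
\begin{enumerate}
\item There is a finite set $D_0\subset K$ containing $0$ such that every element of $K$ is a finite sum $\sum t^id_i$ with $d_i\in D_0$, and every element of $K_m$ is represented by such a sum over $0\leq i<m$. In particular $\ell_m(x)=O(m)$.
\item For each $x\in K$ we have $|(nx,0)|=o(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ denote the sum of the absolute values of the coefficients. On the unit circle $1/f$ has an absolutely convergent Laurent expansion with real coefficients. Approximating it, we find $Q\in R$ and an integer $M\geq2$ with $\|1-fQ/M\|<1$. Then $P=M-fQ$ satisfies $\|P\|<M$, and $Mx=Px$ for all $x\in K$.

(1) Let $e_1,\dots,e_r$ generate $K$, and write $x=\sum n_{ij}t^ie_j$ with $\sum|n_{ij}|$ minimal. Then all $|n_{ij}|<M$, since otherwise we could replace $\pm Mt^ie_j$ by $\pm Pt^ie_j$. So we take $D_0=\{\sum n_je_j\mid |n_j|<M\}$. In $K_m$ the same argument applies with $i\in\Z/m\Z$.

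(2) We have $|(M^jx,0)|=|(P^jx,0)|=O(\|P\|^j+j)=o(M^j)$, and $|(nx,0)|/n$ converges by subadditivity.
\end{proof}

The next lemma says that carries are bounded. Statements of this kind are familiar for numeration systems \cite{Frougny}.

\begin{lemma}\label{lem:carry}
For every finite $E\subset K$ there is a finite $F\subset K$ with the following property. If $m\geq1$, $e_0,\dots,e_{m-1}\in E$ and $\sum t^ie_i=(t^m-1)c$, then the \emph{carries} $c_j=t^{-j}(c+\sum_{i<j}t^ie_i)$, $0\leq j\leq m$, all lie in $F$.
\end{lemma}

\begin{proof}
We may assume that $E$ generates $K$. We have $c_0=c_m=c$ and $tc_{j+1}=c_j+e_j$. Extend both sequences periodically. For every positive multiple $N$ of $m$,
\begin{equation}\label{eq:carry}
c_j=t^Nc_j-\sum_{0\leq i<N}t^ie_{j+i}=t^{-N}c_j+\sum_{-N\leq i<0}t^ie_{j+i}.
\end{equation}
Let $\pi\colon R^E\to K$ be the natural map, and let $r_1,\dots,r_l$ generate its kernel. Taking $N$ large in \eqref{eq:carry} gives $c_j=\pi(P^+)=\pi(P^-)$, where $P^+$ involves only non-negative powers of $t$ and $P^-$ only negative ones. Now $P^+-P^-$ is an integer combination of the $t^ir_k$. So $c_j$ is an integer combination of the elements $\pi((t^ir_k)^+)$, where $(\cdot)^+$ is the part of non-negative degree. These vanish for large $|i|$. Hence all carries lie in one finitely generated subgroup of $K$.

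This subgroup maps to $V=K\otimes_\Z\mathbb R$ with finite kernel and discrete image. As $fV=0$, the space $V$ is finite-dimensional, and is the direct sum of a subspace contracted by $t$ and a subspace contracted by $t^{-1}$. Letting $N\to\infty$, the two expressions in \eqref{eq:carry} bound the two components of $c_j$ in terms of $E$ alone.
\end{proof}

We write $F$ for the set given by the lemma whenever $E$ is clear. There are three immediate consequences.
\begin{itemize}
\item[(C1)] A sum $\sum_{i<m}t^ie_i$ with $e_i\in E$ vanishes in $K_m$ if and only if there are $c_j\in F$ with $tc_{j+1}=c_j+e_j$ and $c_0=c_m$. It vanishes in $K$ if and only if we can take $c_0=c_m=0$.
\item[(C2)] If a finite sum $\sum_{i\in\Z}t^ie_i$ with $e_i\in E$ vanishes in $K$, then $\sum_{i<a}t^ie_i\in t^aF$ for all $a$.
\item[(C3)] Every finite subset of $K$ injects into $K_m$ for all large $m$.
\end{itemize}
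For (C3), suppose that $x\in(t^m-1)K$ for infinitely many $m$, and take $E=\{0,x\}$. Then $x=(t^m-1)c=(t^{m'}-1)c$ for some $c\in F$ and $m\neq m'$, so $c=0$ and $x=0$.

\subsection{Regular languages}
Regular languages are closed under Boolean operations and projections. By B\"uchi's theorem \cite{Buchi}, a language is regular if it is defined by a monadic second-order formula, that is, one which quantifies over positions and sets of positions in a word. Such a formula can express the conditions in (C1). It can also say that a graph on the positions is connected, provided that it can express adjacency.

Suppose that the transitions and accept states of a deterministic finite automaton have weights in $\N=\{0,1,\dots\}$, and that the number $a_n$ of accepted words of total weight $n$ is always finite. Then $\sum a_nz^n$ is rational, and is called \emph{$\N$-rational}.

\begin{theorem}[Berstel, see {\cite[Chapter 8]{BR}}]\label{thm:berstel}
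If an $\N$-rational series has finite radius of convergence $\rho$, then each of its poles of modulus $\rho$ is $\rho$ times a root of unity.
\end{theorem}

If in addition $\sum a_nz^n\asymp(\rho-z)^{-1}$ as $z\uparrow\rho$, then these poles are simple. In that case $a_n=(\alpha(n)+o(1))\rho^{-n}$, where $\alpha\geq0$ is periodic and not identically zero.

\section{Geodesics}\label{sec:geo}

As is usual for metabelian groups (compare \cite{MRUV}), we describe a word by the edges that it traverses in the abelian quotient. Write $s=(x_s,h_s)$ for $s\in S$, and let $H=\max h_s$. A \emph{step} is a pair $(i,s)\in\Z\times S$. It goes from \emph{level} $i$ to level $i+h_s$ and has \emph{value} $t^ix_s$. A \emph{walk} is a sequence of consecutive steps. For an interval $I$, let $N_I(w)$ be the number of steps of the walk $w$ that start in $I$, and $\val_I(w)$ the sum of their values.

The \emph{length} and \emph{value} of a finite walk are $N_\Z(w)$ and $\val_\Z(w)$. A walk from $p$ to $q$ of value $x$ spells a word for $(t^{-p}x,q-p)$. It is \emph{minimal} if this word is geodesic.

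Repeating a word of height $m\geq1$ in both directions gives an \emph{$m$-periodic walk} from $-\infty$ to $\infty$. Its length is $N_{[0,m)}(w)$, and its value is the image of $\val_{[0,m)}(w)$ in $K_m$; any interval of $m$ levels gives the same result. By \eqref{eq:conj}, the least length of an $m$-periodic walk of value $x$ is $\ell_m(x)$. We call the walks attaining it \emph{minimal}.

Reading powers of a word for $(0,1)$ joins any two levels $p,q$ by an \emph{idle} walk, which has value $0$ and length $O(|p-q|)$.

\begin{lemma}\label{lem:restrict}
Let $I=[a,b)$, where $a$ or $b$ may be infinite and $b-a\geq H$. Let $w$ be a walk from $p$ to $q$, which is finite, or else periodic with $I$ finite. Suppose that $\partial$ steps of $w$ start in $I$ and end outside $I$. Let $p',q'$ be the points of $[a,b]$ nearest to $p,q$. Then there is a walk $w_I$ from $p'$ to $q'$ of value $\val_I(w)$ and length at most $N_I(w)+O(\partial+1)$. It visits $a$ if $w$ visits a level less than $a$, and it visits $b$ if $w$ visits a level at least $b$.
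\end{lemma}

\begin{proof}
The sequence of levels visited by $w$ has at most $\partial+1$ maximal runs outside $I$. No step jumps over $I$, so each run lies on one side of $I$. Delete the steps that start in such a run. The loose ends which this creates are within $H$ of the endpoint of $I$ on that side, and we join them to that endpoint by idle walks.
\end{proof}

Conversely, suppose that a walk from $\min(p,a)$ to $\min(q,a)$ and a walk from $\max(p,a)$ to $\max(q,a)$ both visit $a$. Then we can \emph{merge} them into a walk from $p$ to $q$: either they can be concatenated, or one is a loop at $a$ and can be inserted in the other.

\begin{proposition}\label{prop:thin}
There is a constant $B$ such that in every minimal walk, finite or periodic, at most $B$ steps start at each level.
\end{proposition}

\begin{proof}
Shifting levels preserves minimality, so it suffices to consider level $0$ and a minimal walk $w$ that visits it. For $r\geq1$ put $N_r=N_{[-r,r)}(w)$.

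Any two levels in $[-r,r]$ are joined by a walk $w'$ that visits $\pm r$, has value $\val_{[-r,r)}(w)$, and has length at most $N_r/2+O(r)$. Indeed, pass through all levels of $[-r,r]$ by idle walks. For $-r\leq i<r$, if $w$ uses the step $(i,s)$ exactly $n$ times, insert at level $i$ a geodesic for $(nx_s,0)$. By Lemma \ref{lem:digits}(2) it has length at most $n/2+O(1)$.

If $w$ is finite, merge a suitable $w'$ with $w_{[r,\infty)}$ and $w_{(-\infty,-r)}$ to get a walk with the endpoints and value of $w$. If $w$ is $m$-periodic and $m-2r\geq H$, take $w'$ from $-r$ to $r$, follow it by $w_{[r,m-r)}$, and repeat periodically; again the value is that of $w$. In both cases $\partial\leq N_{r+H}-N_r$, so minimality gives
\[
N_r\leq N_r/2+O(N_{r+H}-N_r+r).
\]
Thus $N_r\leq\theta N_{r+H}+O(r)$ for a constant $\theta<1$. Iterating, $N_1\leq\theta^jN_{1+jH}+O(1)$.

In the finite case let $j\to\infty$. In the periodic case take the least $j\geq0$ with $m-2(1+jH)<H$. Then $N_{1+jH}=O(m)=O(j+1)$ by Lemma \ref{lem:digits}(1). Either way $N_1=O(1)$.
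\end{proof}

Call a walk \emph{thin} if it satisfies this bound, and let $\Sigma$ be the finite set of functions $\nu\colon S\to\N$ of \emph{weight} $\sum_s\nu(s)\leq B$. The \emph{profile} of a thin walk is the sequence $(\nu_i)$ in $\Sigma$, where $\nu_i(s)$ counts the uses of the step $(i,s)$. Its \emph{digits} $e_i=\sum_s\nu_i(s)x_s$ lie in a fixed finite set, and $\val_I(w)=\sum_{i\in I}t^ie_i$. For thin walks the error term in Lemma \ref{lem:restrict} is $O(1)$.

\section{The conjugacy classes $[(x,0)]$}\label{sec:zero}

Let $C_0(z)$ be the part of $C(z)$ that counts classes of height $0$. We show that it is rational. The same argument handles the standard growth series, so we consider two settings at once.
\begin{itemize}
\item[(a)] The \emph{competitors} of a finite walk are the walks with the same endpoints and value.
\item[(b)] Only closed walks of non-zero value are considered. The \emph{competitors} of such a walk are the closed walks of the same value, based at any level.
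\end{itemize}
A walk is \emph{optimal} if it has no shorter competitor. Optimal walks are minimal, hence thin. In (b), an optimal walk of value $x$ has length $|[(x,0)]|$.

\begin{lemma}\label{lem:splice}
There is a constant $\Delta$ such that if $w$ is optimal and $w'$ is a thin competitor, then $N_{(-\infty,a)}(w)\leq N_{(-\infty,a)}(w')+\Delta$ for all $a\in\Z$.
\end{lemma}

\begin{proof}
Put $I=(-\infty,a)$. The claim is clear if $w$ avoids $I$ or if $w'$ stays in $I$. Otherwise $w'_I$ and $w_{[a,\infty)}$ both visit $a$, and we merge them; in (b) they are both closed, so we base them at $a$ and concatenate. By (C2), $\val_I(w)-\val_I(w')\in t^aF$. Inserting a loop of bounded length at $a$ therefore gives a competitor of $w$. Its length is at most $N_I(w')+N_{[a,\infty)}(w)+O(1)$, and the claim follows.
\end{proof}

The next proof adapts the falsification argument of Neumann and Shapiro \cite{NS}. The automata read a walk level by level, rather than letter by letter.

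\begin{proposition}\label{prop:rational}
The standard growth series and $C_0(z)$ are $\N$-rational.
\end{proposition}

\begin{proof}
In setting (a), mark the initial and final levels in each profile. Almost all entries of a profile are blank. Call a shift-invariant set of such sequences, or of pairs of them, \emph{regular} if deleting the blank tails gives a regular language. Regular sets are closed under Boolean operations and projections.

By Euler's theorem, a sequence is the profile of a walk exactly when its steps and marked levels form a connected graph, and the in- and out-degrees agree at every level, with the usual correction at the marks. Steps have bounded height, so by B\"uchi's theorem the profiles form a regular set. By (C1), having non-zero value and being competitors are regular conditions.

For thin competitors $w,w'$ put $\delta(a)=N_{(-\infty,a)}(w)-N_{(-\infty,a)}(w')$. Say that $w'$ \emph{beats} $w$ if either $\delta$ stays in $[-\Delta,\Delta]$ and is eventually positive, or the first value of $\delta$ outside $[-\Delta,\Delta]$ is positive. A finite automaton can check this. By Lemma \ref{lem:splice}, an optimal walk is not beaten. If $w$ is thin but not optimal, and $w'$ is an optimal competitor, then $\delta\geq-\Delta$ by the same lemma, so $w'$ beats $w$. Hence the optimal profiles form a regular set.

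A walk has finitely many optimal competitors; in (b) this uses $t^jx\neq x$ for $j\neq0$ and $x\neq0$. Keeping only the lexicographically least of their profiles, we again get a regular set. Up to shifts, it is in bijection with $G$ in setting (a), and with the non-trivial classes of height $0$ in setting (b). In both cases total weight equals length.
\end{proof}

\begin{lemma}\label{lem:linear}
A class of height $0$ has $O(n)$ elements of length at most $n$, uniformly in the class.
\end{lemma}

\begin{proof}
Suppose that $x\neq0$, $j>0$, and both $(x,0)$ and $(t^jx,0)$ have length at most $n$. Then $t^jx$ is the value of a thin walk in $[-Hn,Hn]$, and of one in $[j-Hn,j+Hn]$. By (C2), $t^{j-a}x\in F$ whenever $Hn<a\leq j-Hn$. These elements are distinct, so $j\leq2Hn+|F|$.
\end{proof}

\section{The conjugacy classes $[(x,m)]$, $m\neq0$}\label{sec:nonzero}

Inversion preserves length and conjugacy, so we only consider $m\geq1$. Fix $s\in S$ of height $H$, and put $D=D_0\cup(D_0+x_s)$. For $u=d_0\cdots d_{m-1}\in D^*$ define
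\[
h(u)=m,\qquad\val(u)=\sum t^id_i,\qquad\bar u=(\val(u),m),\qquad\ell(u)=|[\bar u]|.
\]
The map $u\mapsto\bar u$ is a monoid homomorphism whose image contains $s$, and $h(u)/H\leq\ell(u)\leq O(h(u))$. The \emph{residue} of a non-empty word $u$ is the image of $\val(u)$ in $K_{h(u)}$. It determines $\ell(u)$.

\subsection{The conjugacy geodesics}

\begin{lemma}\label{lem:window}
Let $u,v\in D^*$, $b=h(u)$ and $m=h(uv)\geq1$. If $w$ is a thin $m$-periodic walk whose value is the residue of $uv$, then
\[
N_{[0,b)}(w)\geq|\bar u|-O(1)\quad\text{and}\quad N_{[b,m)}(w)\geq|\bar v|-O(1).
\]
\end{lemma}

\begin{proof}
The first bound is trivial if $b<H$. Otherwise apply Lemma \ref{lem:carry} to the differences between the letters of $uv$ and the digits of $w$. This gives $\val(u)-\val_{[0,b)}(w)=t^bc_b-c_0$ with $c_0,c_b\in F$. Adding loops of bounded length at the ends of $w_{[0,b)}$ thus gives a word for $\bar u$. The second bound is proved in the same way.
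\end{proof}

\begin{proposition}\label{prop:additive}
For $u,v\in D^*$ we have $\ell(u)=|\bar u|+O(1)$ and $\ell(uv)=\ell(u)+\ell(v)+O(1)$.
\end{proposition}

\begin{proof}
Applied to a minimal walk, Lemma \ref{lem:window} gives $|\bar u|+|\bar v|-O(1)\leq\ell(uv)\leq|\bar u|+|\bar v|$. Taking $v$ empty proves the first claim, and the second follows.
\end{proof}

The next two lemmas serve only to show that the periodic factor $\kappa$ never vanishes.

\begin{lemma}\label{lem:conjugator}
There are $r\geq1$ and a finite set $Y\subset G$ such that every element $g=\bar us^r$, $u\in D^*$, satisfies $|[g]|=|y^{-1}gy|$ for some $y\in Y$.
\end{lemma}

\begin{proof}
Write $g=(x,m)$ and take a minimal $m$-periodic walk of value $x$. Its length is at most $|\bar u|+r$. By Lemma \ref{lem:window} and periodicity, at most $r+O(1)$ of its steps start in $[-rH,0)$. So the $rH$ points $i-\frac12$, $-rH<i\leq0$, are crossed at most $rH+O(1)$ times in total. Each is crossed an odd number of times. If $r$ is a large enough constant, some $i-\frac12$ is therefore crossed only once, by a step ending at a level $a\in[i,i+H)$.

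The steps starting in $[i,i+m)$ now form a subwalk from $a$ to $a+m$ of length $|[g]|$. It spells $(t^{-a}x',m)$, where its value $x'$ satisfies $x-x'=(t^m-1)c$ for some $c$. Absorb the boundedly many terms of $x'$ at negative levels into the digit at level $0$. Lemma \ref{lem:carry} then confines $c$ to a finite set. By \eqref{eq:conj} we may take $y^{-1}=(0,-a)(c,0)$.
\end{proof}

\begin{lemma}\label{lem:consecutive}
For all $u\in D^*$ and $p\geq1$, the set $\{\ell(uv)\mid v\in D^*\}$ contains $p$ consecutive integers.
\end{lemma}

\begin{proof}
Consider elements $g=(x,0)s^j$, with $x\in K$ and $j\in\Z$. For large $L$, the element $s^Lgs^L=(t^{LH}x,0)s^{2L+j}$ has the form $\bar v$ with $v\in D^*$, by Lemma \ref{lem:digits}(1) and the choice of $D$. The integers
\[
\varepsilon(g,L)=|[\bar us^Lgs^L]|-2L-h(g)/H
\]
are non-negative, and bounded for fixed $g$. Choose $g$ to minimise $\varepsilon(g)=\liminf_L\varepsilon(g,L)$. Replacing $g$ by $s^{L_0}gs^{L_0}$, we may assume that $g=\bar v$ for some $v\in D^*$.

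Lemma \ref{lem:conjugator} applies to the conjugate $\gamma_L=s^{L-r}\bar us^Lgs^r$ of $\bar us^Lgs^L$. So there are $y\in Y$ and infinitely many $L$ with $\varepsilon(g,L)=\varepsilon(g)$ and $|[\gamma_L]|=|y^{-1}\gamma_Ly|$. Put $g_i=gs^rys^iy^{-1}s^{-r}$ for $0\leq i<p$. Then $\bar us^Lg_is^L$ is conjugate to $y^{-1}\gamma_Ly\,s^i$, so $\varepsilon(g_i,L)\leq\varepsilon(g)$ for these $L$. By the choice of $g$, equality holds once $L$ is large. Thus $|[\bar us^Lg_is^L]|=|[\gamma_L]|+i$ for $0\leq i<p$.
\end{proof}

\subsection{The conjugacy representatives}
For each element of $K_m$ choose the lexicographically least word of $D^m$ with that residue. Let $\U_m$ be the set of these words. By (C1), the language $\U=\bigcup_{m\geq1}\U_m$ is regular.

\begin{lemma}\label{lem:concat}
Let $m,n\geq1$.
\begin{enumerate}
\item For $u\in D^m$ and $v\in D^n$, the residue of $uv$ determines the pair of residues of $u$ and $v$ up to $O(1)$ possibilities, and conversely.
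\item If $m=de$, then sending $u$ to the residue of $u^d$ is a bijection from $\U_e$ to the set of fixed points of $t^e$ in $K_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $uv$ and $u'v'$ have the same residue, then $\val(u)-\val(u')=t^mc_m-c_0$ and $\val(v)-\val(v')=t^nc_0-c_m$ with $c_0,c_m\in F$. If $u,u'$ have the same residue, and so do $v,v'$, then $\val(uv)-\val(u'v')=(t^m-1)c+t^m(t^n-1)c'$ with $c,c'\in F$.

(2) We have $\val(u^d)=Q\val(u)$ for $Q=(t^m-1)/(t^e-1)$. Since $Q$ is injective on $K$, it induces an injection $K_e\to K_m$. Its image is the set of fixed points, because $(t^e-1)x=(t^m-1)y$ holds exactly when $x=Qy$.
\end{proof}

The \emph{type} of $u\in D^*$ is the function $v\mapsto\ell(uv)-\ell(u)$ on $D^*$. The next proof is a form of the determinisation of weighted automata (see \cite{Mohri}).

\begin{proposition}\label{prop:types}
There are finitely many types.
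\end{proposition}

\begin{proof}
Consider the words $(u,\nu)\in(D\times\Sigma)^m$, $m\geq1$, such that $\nu$ is the profile on $[0,m)$ of a thin $m$-periodic walk whose value is the residue of $u$. For $m>2H$ they are characterised by the following conditions:
\begin{itemize}
\item with levels taken modulo $m$, the steps form a connected graph whose in- and out-degrees agree;
\item exactly one more step ends in $[m,\infty)$ than in $(-\infty,0)$;
\item the differences of the digits satisfy the condition in (C1) for vanishing in $K_m$.
\end{itemize}
So these words, together with the empty word, form a regular language. Take an automaton for it in which every state lies on an accepting path.

Let $\ell_q^-(u)$ be the least weight of a $\nu$ such that $(u,\nu)$ leads from the start to the state $q$. Let $\ell_q^+(v)$ be the least weight of a $\nu$ such that $(v,\nu)$ leads from $q$ to an accept state. Either may be infinite. By Proposition \ref{prop:thin},
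\[
\ell(uv)=\min_q\bigl(\ell_q^-(u)+\ell_q^+(v)\bigr).
\]
These paths can be completed to accepting paths by boundedly many transitions. So Proposition \ref{prop:additive} gives a constant $M$ with
\[
\ell_q^-(u)\geq\ell(u)-M,\qquad\ell_q^+(v)\geq\ell(v)-M,\qquad\ell(uv)\leq\ell(u)+\ell(v)+M.
\]
The minimum is therefore attained only at states with $\ell_q^-(u)-\ell(u)\in[-M,2M]$. These states and these differences determine the type of $u$.
\end{proof}

The type of $ud$ depends only on $d\in D$ and the type of $u$, so the types are the states of a deterministic automaton. Put $\ell_*(u)=\min_v\ell(uv)$. Give the transition from $u$ to $ud$ the weight $\ell_*(ud)-\ell_*(u)$, and the state of $u$ the weight $\ell(u)-\ell_*(u)$. These weights are well defined and non-negative, and the total weight of a word $u$ is $\ell(u)$. Taking the product with an automaton for $\U$ gives the following.

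\begin{corollary}\label{cor:A}
The series $A(z)=\sum_{u\in\U}z^{\ell(u)}=\sum a(n)z^n$ is $\N$-rational.
\end{corollary}

\section{The conjugacy growth series}\label{sec:series}

Put $Z_m(z)=\sum_{u\in\U_m}z^{\ell(u)}=\sum_{x\in K_m}z^{\ell_m(x)}$. By Proposition \ref{prop:additive} and Lemma \ref{lem:concat}(1), $Z_{m+n}(z)\asymp Z_m(z)Z_n(z)$ uniformly on compact subsets of $(0,\infty)$. Fekete's lemma, applied in both directions, gives a function $\Phi$ such that
\begin{equation}\label{eq:pressure}
Z_m(e^\beta)\asymp e^{m\Phi(\beta)},
\end{equation}
uniformly in $m$ and for bounded $\beta$. As a limit of convex functions, $\Phi$ is convex. Its slopes lie between two positive constants because $\ell_m\asymp m$, and $\Phi(0)>0$ because $|K_m|\to\infty$ by (C3). So $\Phi$ has a unique zero $\beta_0$, and $\rho=e^{\beta_0}<1$. Then
\begin{equation}\label{eq:pole}
Z_m(\rho)\asymp1,\qquad\text{and}\qquad A(z)\asymp(\rho-z)^{-1}\quad\text{as }z\uparrow\rho.
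\end{equation}

\begin{proposition}\label{prop:alpha}
We have $a(n)\sim\alpha(n)\rho^{-n}$ for a positive periodic function $\alpha$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:A}, \eqref{eq:pole} and Theorem \ref{thm:berstel}, $a(n)=(\alpha(n)+o(1))\rho^{-n}$, where $\alpha$ has some period $p$ and $\alpha(n_0)>0$ for some $n_0$. Hence there are a type and $\delta>0$ such that, for infinitely many $n\equiv n_0\pmod p$, at least $\delta\rho^{-n}$ words $u\in\U$ of this type have $\ell(u)=n$.

Given $j$, Lemma \ref{lem:consecutive} provides a word $v$ and an integer $i\equiv j-n_0\pmod p$ with $\ell(uv)=\ell(u)+i$ for all $u$ of this type. By Lemma \ref{lem:concat}(1) there is $\delta'>0$ with $a(n+i)\geq\delta'\rho^{-n}$ for those $n$. So $\alpha(j)>0$.
\end{proof}

Next we show that length is typically proportional to height. The corresponding fact for quasi-Bernoulli measures is due to Heurteaux \cite{Heurteaux}.

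\begin{lemma}\label{lem:drift}
There is $\lambda>0$ such that, for every $\epsilon>0$, the words with $|n/h(u)-\lambda|>\epsilon$ form an exponentially small proportion of the words $u\in\U$ with $\ell(u)=n$.
\end{lemma}

\begin{proof}
Let $\mu_m$ be the measure on $\mathbb R$ to which each $u\in\U_m$ contributes a mass $\rho^{\ell(u)}$ at $\ell(u)/m$. These measures have bounded total mass and are supported in a fixed compact interval. Let $0<\lambda_-\leq\lambda_+$ be the one-sided derivatives of $\Phi$ at $\beta_0$.

Apply \eqref{eq:pressure} at $\beta_0+\theta/m$. Every subsequential weak limit $\mu$ of $(\mu_m)$ then satisfies $\int e^{\theta(\xi-\lambda_+)}d\mu(\xi)\asymp1$, uniformly in $\mu$ and in $\theta\geq0$. Letting $\theta\to\infty$ shows that $\mu$ has no mass above $\lambda_+$, and has an atom at $\lambda_+$ whose mass is bounded below uniformly. Negative $\theta$ gives such an atom at $\lambda_-$. So there is $\delta>0$ with $\liminf\mu_m(W)\geq\delta$ for every neighbourhood $W$ of $\lambda_+$ or of $\lambda_-$.

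Let $0<\gamma<1$. Concatenate words of height $\lfloor\gamma m\rfloor$ having $\ell/h$ near $\lambda_+$ with words of height $m-\lfloor\gamma m\rfloor$ having $\ell/h$ near $\lambda_-$. Proposition \ref{prop:additive} and Lemma \ref{lem:concat}(1) give $\liminf\mu_m(W)\geq\delta'$ for every neighbourhood $W$ of $\gamma\lambda_++(1-\gamma)\lambda_-$, where $\delta'>0$ is independent of $\gamma$ and $W$. If $\lambda_-<\lambda_+$, we could take arbitrarily many disjoint such neighbourhoods, contradicting the bound on the total mass.

So $\lambda=\Phi'(\beta_0)$ exists. Markov's inequality and \eqref{eq:pressure} at $\beta_0\pm\theta$, for a small fixed $\theta$, show that $\mu_m\{\xi\mid|\xi-\lambda|>\epsilon\}$ decays exponentially in $m$. The lemma follows by summing over $m\asymp n$.
\end{proof}

We now show that the classes of height $0$ are negligible.

\begin{proposition}\label{prop:gap}
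The radius of convergence of $C_0(z)$ is greater than $\rho$.
\end{proposition}

\begin{proof}
Let $\rho/2\leq z<\rho$, and put
\[
W_m(z)=\sum_{x\in K_m}\max_{y\in K_m}z^{\ell_m(x+y)+\ell_m(y)}.
\]
Represent each non-trivial class of height $0$ by an optimal closed walk whose lowest level is $0$, and base it there. Let $m$ be its highest level and $x$ its value. By thinness, finitely many classes have $m=0$. If $m\geq1$, cut the walk at a visit to $m$. This writes $(x,0)$ as $(x+y,m)(y,m)^{-1}$, so the length is at least $\ell_m(x+y)+\ell_m(y)$. Also $x=\sum_{0\leq i\leq m}t^ie_i$ with digits in a fixed finite set. Absorbing $te_m$ into $e_{m-1}$, we see from Lemma \ref{lem:carry} that $m$ and the image of $x$ in $K_m$ leave $O(1)$ possibilities for $x$. Hence
\[
C_0(z)=O\Bigl(1+\sum_{m\geq1}W_m(z)\Bigr).
\]

Fix $0\neq e\in K$. Since $|(\pm e,0)\bar u|\leq\ell(u)+O(1)$ and $\ell_m$ is $t$-invariant, we have $\ell_m(y+t^ie)=\ell_m(y)+O(1)$ uniformly in $m$, $y$ and $i$. Given $N$, the elements $t^ie$, $0\leq i<N$, are distinct in $K_m$ for large $m$, by (C3). So each maximum in $W_m(z)$ is attained, up to a bounded factor, at $N$ different $y$. This gives $W_m(z)=O(Z_m(z)^2/N)$ for large $m$.

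As $Z_m(z)=O(1)$, it follows that $W_m(z)/Z_m(z)\to0$ uniformly in $z$. By \eqref{eq:pole}, $C_0(z)$ converges for $z<\rho$ and is $o((\rho-z)^{-1})$ as $z\uparrow\rho$. But a rational series with non-negative coefficients and radius of convergence $\rho$ has a pole at $\rho$. The result now follows from Proposition \ref{prop:rational}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be an expansive group, with any finite generating set, and let $\omega$ be its standard growth rate. Then the standard growth series is rational, and there are positive periodic functions $\kappa$ and $\kappa'$ such that
\[
c(n)\sim\kappa(n)\frac{\omega^n}{n}\qquad\text{and}\qquad\sigma(n)\sim\kappa'(n)\,\omega^n.
\]
\end{theorem}

\begin{proof}
We begin with $\sigma(n)$. By Proposition \ref{prop:gap} and Lemma \ref{lem:linear}, the sum $\sum_{x\in K}\rho^{|(x,0)|}$ is finite. Hence so is the sum of $\rho^{|g|}$ over all $g$ with $|h(g)|<H$.

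If $h(g)=m\geq H$, apply Lemma \ref{lem:restrict} to a minimal walk for $g$ from $0$ to $m$, with the intervals $(-\infty,0)$, $[0,m)$ and $[m,\infty)$. We obtain $g=g_-g_0g_+$, where $g_\pm$ have height $0$ and $|g_-|+|g_0|+|g_+|\leq|g|+O(1)$. Here $g_0=(x,m)$, with $x=\sum_{0\leq i<m}t^ie_i$ and the $e_i$ in a fixed finite set. By Lemma \ref{lem:carry}, the image of $x$ in $K_m$ leaves $O(1)$ possibilities for $g_0$, and $|g_0|\geq\ell_m(x)$. Using inversion for negative heights, we get $\sum_gz^{|g|}=O(A(z))$ as $z\uparrow\rho$.

The distinct elements $\bar u$, $u\in\U$, give the opposite bound, by Proposition \ref{prop:additive}. Thus $\sum_gz^{|g|}\asymp(\rho-z)^{-1}$ and $\omega=1/\rho$. Proposition \ref{prop:rational} and Theorem \ref{thm:berstel} provide a periodic $\kappa'$. It is positive because $\sigma$ is submultiplicative, so that $\sigma(n)\geq\omega^n$.

We turn to $c(n)$. By Lemma \ref{lem:concat}(2), a $t$-orbit in $K_m$ has $m$ elements unless it consists of residues of powers $u^d$, with $u\in\U$ and $d\geq2$. If $\ell(u^d)=n$, then $d\leq Hn$, and $\ell(u)\leq n/2+O(1)$ by Proposition \ref{prop:additive}. So there are $O(n\omega^{n/2})$ such residues. The number of classes of positive height and length $n$ is therefore
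\[
\sum_{u\in\U,\ \ell(u)=n}\frac1{h(u)}+O(n\omega^{n/2})\sim\lambda\,\alpha(n)\frac{\omega^n}{n},
\]
by Proposition \ref{prop:alpha} and Lemma \ref{lem:drift}. Negative heights contribute the same amount, and height $0$ is negligible by Proposition \ref{prop:gap}. So $\kappa=2\lambda\alpha$.
\end{proof}

\begin{corollary}\label{cor:main}
For every finite generating set of an expansive group, and in particular of $BS(1,k)$ with $k\geq2$, the conjugacy growth series is transcendental and the conjugacy and standard growth rates are equal. Moreover, $\sum_{i\leq n}c(i)\big/\sum_{i\leq n}\sigma(i)\asymp1/n$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} gives $C(z)\asymp-\log(\rho-z)$ as $z\uparrow\rho$. This is incompatible with a Puiseux expansion at $\rho$, so $C(z)$ is not algebraic. The other claims are immediate.
\end{proof}

\begin{example}
The function $\kappa$ need not be constant. Take $BS(1,2)$ with generators $a$, $t$ and $a^3t$. The words of length $m$ and height $m$ realise exactly the multiples of $3$ in $K_m=\Z/(2^m-1)\Z$. These form all of $K_m$ if $m$ is odd, and a third of it if $m$ is even. The remaining elements have $\ell_m=m+1$. Hence $\omega=2$, and $\kappa(n)$ is $8/3$ for odd $n$ and $2/3$ for even $n$.
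\end{example}

\section{A formula for the series and its natural boundary}\label{sec:formula}

Apply Burnside's lemma to the action of $\Z/m\Z$ on $K_m$, and describe the fixed points by Lemma \ref{lem:concat}(2). With $\phi$ denoting Euler's function, we obtain
\begin{equation}\label{eq:formula}
C(z)=C_0(z)+2\sum_{d\geq1}\frac{\phi(d)}{d}T_d(z),\qquad T_d(z)=\sum_{u\in\U}\frac{z^{\ell(u^d)}}{h(u)}.
\end{equation}
This takes the place of the cycle construction in \cite[Section 6]{CEH}. By Proposition \ref{prop:additive}, the limit $\tau(u)=\lim_d\ell(u^d)/d$ exists and equals $\ell(u)+O(1)$. Since $\tau(u^d)=d\tau(u)$, we have, uniformly in $u$ and $d$,
\begin{equation}\label{eq:tau}
\ell(u^d)=d\tau(u)+O(1),\qquad\tau(u)\geq h(u)/H.
\end{equation}

\begin{lemma}\label{lem:Td}
Each $T_d$ is D-finite. There are integers $p,J\geq1$ such that, for $d\geq p$,
\[
T_d(z^p)=\sum_{|j|\leq J}z^j\,\Theta_{d,j}(z^d),
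\]
where $\Theta_{d,j}$ is a D-finite series depending only on $j$ and on $d$ modulo $p$.
\end{lemma}

\begin{proof}
A word $u$ induces a self-map $\pi_u$ of the finite set of types. Choose $p$ such that $\pi^{2p}=\pi^p$ for every self-map $\pi$ of this set. Then $u^p$ and $u^{2p}$ have the same type. So $\ell(u^{d+p})-\ell(u^d)$ is independent of $d\geq p$, and it must equal $p\tau(u)$. Consequently the integer
\[
\eta_d(u)=p\,\ell(u^d)-d\,p\tau(u)\qquad(d\geq p)
\]
depends only on $u$ and on $d$ modulo $p$. By \eqref{eq:tau}, $|\eta_d(u)|\leq J$ for some $J$. The stated formula holds with
\[
\Theta_{d,j}(z)=\int_0^1\Psi_{d,j}(z,y)\frac{dy}{y},\qquad\Psi_{d,j}(z,y)=\sum_{u\in\U,\ \eta_d(u)=j}z^{p\tau(u)}y^{h(u)},
\]
where $\Psi_{d,j}$ converges for $|y|\leq2$ and small $z$.

We claim that $\Psi_{d,j}$ is rational. For each $\pi$, the language $\{u\in\U\mid\pi_u=\pi\}$ is regular. On it, $\ell(u^r)$ is a constant plus the sum of the transition weights along $r$ runs of the type automaton on $u$, from prescribed states. Both $p\tau(u)$ and $\eta_d(u)$ are integer combinations of $\ell(u^d)$, $\ell(u^p)$ and $\ell(u^{2p})$. The transfer matrix of a product automaton thus shows that $\sum_jx^j\Psi_{d,j}(z,y)$ is rational in $z$ and $y$, for each complex $x\neq0$. Taking $2J+1$ values of $x$ and inverting a Vandermonde matrix proves the claim.

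Partial fractions in $y$ now express $\Theta_{d,j}$ locally as $A_0+\sum A_i\log B_i$, with $A_i$ and $B_i$ algebraic functions of $z$. So $\Theta_{d,j}$ is D-finite. The same argument, applied to $\sum_uz^{\ell(u^d)}y^{h(u)}$, shows that every $T_d$ is D-finite.
\end{proof}

\begin{theorem}\label{thm:boundary}
For every finite generating set of an expansive group, the unit circle is a natural boundary of $C(z)$. That is, starting near $0$, the series continues analytically along every path in the open unit disc that avoids a certain discrete subset, but along no path that reaches the unit circle. In particular, $C(z)$ is not D-finite.
\end{theorem}

\begin{proof}
It suffices to prove this for $C(z^p)$. Put $\rho_d=\rho^{1/(pd)}$. Summing a geometric series in $e$, we see from \eqref{eq:tau} and \eqref{eq:pole} that $\sum_{e>d}T_e(z^p)$ converges absolutely for $|z|<\rho_{d+1}$. Also $T_d(z^p)$ converges for $|z|<\rho_d$, and since $\sum_mZ_m(\rho)/m$ diverges,
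\begin{equation}\label{eq:blowup}
T_d(x^p)\to\infty\quad\text{as }x\uparrow\rho_d.
\end{equation}
Let the finite set $\Omega$ consist of $0$ and the singular points of differential equations for the finitely many series $\Theta_{d,j}$. For $e\geq p$, all branches of $T_e(z^p)$ are holomorphic away from $\{z\mid z^e\in\Omega\}$. The union of these sets has no accumulation point in the open unit disc. With \eqref{eq:formula} and Lemma \ref{lem:Td}, this proves the first assertion.

If $d$ is a large prime, then no branch of $C_0(z^p)$, or of $T_e(z^p)$ with $e<d$, has a singularity of modulus $\rho_d$. This is clear for $C_0$ and for $e<p$. For $p\leq e<d$, such a singularity would give $\rho^{e/(pd)}=|\xi|$ with $\xi\in\Omega$. But $\xi$ determines the fraction $e/d$, and hence the prime $d$.

Suppose that $C(z^p)$ continues, along a path in the open unit disc, to a function holomorphic on an open disc $\mathcal D$ meeting the unit circle. We may assume that the path avoids the discrete set above. Take a prime $d$ so large that the previous paragraph applies, the path lies in $|z|<\rho_d$, and $\mathcal D$ contains $2J+1$ points $\rho_d\zeta$ with $\zeta^d=1$. Continue the identity \eqref{eq:formula}, in the variable $z^p$, along the path and then within $\mathcal D\cap\{|z|<\rho_d\}$ towards one of these points. The left side, the term $C_0$, the terms with $e<d$, and the sum of the terms with $e>d$ all remain bounded. Hence
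\[
T_d((x\zeta)^p)=\sum_{|j|\leq J}\zeta^jx^j\,\Theta_{d,j}(x^d)
\]
is bounded as $x\uparrow\rho_d$, for $2J+1$ distinct values of $\zeta$. Inverting a Vandermonde matrix, each $\Theta_{d,j}(x^d)$ is bounded. This contradicts \eqref{eq:blowup}.
\end{proof}

\section{A finitely presented group with unequal growth rates}\label{sec:counter}

Equality of the two rates can fail once the quotient $\Z$ is replaced by $\Z^2$. Let
\begin{align*}
\Gamma=\langle a,b,u,t\mid{}&[a,b]=[a,u]=[t,u]=1,\ ubu^{-1}=ab,\\
&tat^{-1}=a^2,\ tbt^{-1}=b^2\rangle.
\end{align*}
This is an ascending HNN extension of the Heisenberg group $\langle a,b,u\rangle$. So $\Gamma\cong\Z[1/2]^2\rtimes\Z^2$, where $a,b$ are the standard basis vectors and $t^mu^j$ acts by $(x,y)\mapsto2^m(x+jy,y)$. We write its elements as $(x,y;m,j)$.

\begin{theorem}\label{thm:counter}
With respect to $\{u,t,at,bt,abt\}$, the finitely presented metabelian group $\Gamma$ has standard growth rate $4$ and conjugacy growth rate $2$.
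\end{theorem}

\begin{proof}
Consider a word of length at most $n$, and let $-p$ and $q$ be the least and greatest $t$-exponent sums of its prefixes. It represents an element with $|m|,|j|\leq n$, with $x,y\in2^{-p}\Z$, and with $|x|,|y|\leq n^22^q$. There are at most $n^{O(1)}4^{p+q}$ such elements. As $p+q\leq n$, the standard growth rate is at most $4$. The $4^n$ positive words of length $n$ in $t,at,bt,abt$ represent distinct elements, by uniqueness of binary expansions. So the rate is $4$.

If $m=0$, then $p+q\leq n/2$. Thus at most $n^{O(1)}2^n$ classes of length $n$ have $m=0$.

Now fix $m\geq1$ and $j$, and put $N=2^m-1$. Conjugation by $(x',y';0,0)$ subtracts $(Nx'+2^mjy',Ny')$ from $(x,y)$, and conjugation by $u$ replaces $(x,y)$ with $(x+y,y)$. Since $\Z[1/2]/N\Z[1/2]=\Z/N\Z$, we can first arrange that $y\in\{1,\dots,N\}$. Keeping $y$ fixed, we can then reduce $x$ modulo $N\Z[1/2]+y\Z$, a subgroup of index $\gcd(y,N)$. So the number of classes with the given $(m,j)$ is at most
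\[
\sum_{y=1}^N\gcd(y,N)\leq\sum_{e\mid N}e\cdot\frac Ne=N^{1+o(1)},
\]
by the standard bound on the number of divisors. Summing over $m,|j|\leq n$, and using inversion for $m<0$, we get $c(n)\leq2^{n+o(n)}$.

Finally, the positive words of length $n$ in $t$ and $bt$ have $m=n$, so their classes have length $n$. They realise every $y$ modulo $2^n-1$, and the orbit of this residue under doubling is a conjugacy invariant. Hence $c(n)\geq(2^n-1)/n$.
\end{proof}

\begin{corollary}
The conjugacy and standard growth rates of the finitely presented group $\Gamma\times BS(1,2)$ are equal for one generating set and different for another.
\end{corollary}

\begin{proof}
Use the union of the generating set in Theorem \ref{thm:counter} and a generating set $S'$ of $BS(1,2)$. Each of the two series is then the product of the corresponding series of the factors. By Corollary \ref{cor:main}, both rates of $BS(1,2)$ equal some $\omega'$. So the rates of the product are $\max(4,\omega')$ and $\max(2,\omega')$. For $S'=\{a,t\}$ we have $\omega'\leq3$. If $S'$ contains $a^it^2$ for $0\leq i<4$, then $\omega'\geq4$, because these four elements generate a free monoid.
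\end{proof}

\section{Conjectures and open questions}

Of the four problems posed in \cite[Section 7]{CEH}, we leave one open: the conjecture that a finitely presented group has transcendental conjugacy growth series unless it is virtually abelian. Corollary \ref{cor:main} confirms it for expansive groups.

The condition on $f$ in Definition \ref{def:exp} cannot simply be dropped from Theorem \ref{thm:main}. For example, $BS(1,2)\times\Z$ with the generating set $(S\cup\{1\})\times\{0,\pm1\}$ has $(2n+1)\sum_{i\leq n}c(i)\asymp\omega^n$ classes of length at most $n$, where $c$ and $\omega$ refer to $BS(1,2)$ and $S$. A different argument is therefore needed for the following case.

\begin{question}
Is the conjugacy growth series of every finitely generated abelian-by-cyclic group of exponential growth transcendental, for all generating sets?
\end{question}

In Theorem \ref{thm:counter} the conjugacy growth rate is exactly $\sqrt\omega$.

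\begin{question}
Can the conjugacy growth rate of a finitely presented soluble group be less than $\sqrt\omega$?
\end{question}

\end{document}
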